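\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\tr}{\mathscr{T}(S^1)}
\newcommand{\ds}{\mathscr{D}(S^1)}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Holomorphic self-maps of the loop space of $\mathbb{P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Loop space, Holomorphic self-map, Automorphism group,
Differentially homogeneous polynomial, Rationally connected manifold}

\subjclass[2020]{32H02, 58B12, 46G20, 58D15, 14M22}

\begin{abstract}
We determine all holomorphic self-maps, of any degree, of the $C^k$ and
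$W^{k,p}$ loop spaces of $\mathbb{P}^n$. In higher degrees they may involve
derivatives of the loop, and we find the largest possible order. We also
determine the holomorphic automorphisms of the loop space of every
rationally connected projective manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex manifold of finite dimension. Its loops $S^1\to M$ of a
fixed class $C^k$, $1\le k\le\infty$, or $W^{k,p}$, $1\le k<\infty$,
$1\le p<\infty$, form a complex manifold $LM$ (see \cite{l04}). Zhang
\cite{z14} found the holomorphic self-maps of $L\bp^n$ of degree one, and
hence the group $\Aut(L\bp^n)$. In this paper we remove the restriction on
the degree. We then compute $\Aut(LM)$ for all rationally connected $M$.

We regard $S^1=\{e^{i\theta}\}$ as a subset of $\bc$, and primes denote
$d/d\theta$. Put $\kappa=k$ for $C^k$ loops and $\kappa=k-1$ for $W^{k,p}$
loops. Write $E_t(x)=x(t)$, and identify $M$ with the set of constant loops.
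As in \cite{z14}, $\tr$ is the set of maps $\phi:S^1\to S^1$ for which
$x\mapsto x\circ\phi$ is a continuous operator on $L\bc$, and $\ds$ is its
group of invertible elements. For $C^k$ loops these are the $C^k$ maps and
the $C^k$ diffeomorphisms. Each $\phi\in\tr$ gives a holomorphic self-map
$f_\phi(x)=x\circ\phi$ of $LM$.

The degree $m_f$ of a holomorphic map $f:L\bp^n\to L\bp^N$ is the degree of
the forms that define $E_t\circ f|_{\bp^n}$. It does not depend on $t$, and
$m_f=0$ only for constant maps. The main theorem of \cite{z14} says that the
self-maps with $m_f=1$ are the maps $\gamma\circ f_\phi$, where
$\gamma\in LPGL(n+1,\bc)$ and $\phi\in\tr$. For $m_f\ge2$, that paper treats
only maps that send lines into lines.

One might expect that in general it suffices to replace $\gamma$ by a loop of
endomorphisms of $\bp^n$. This is false. The map
\[
x\mapsto x^3+x',\quad\text{that is,}\quad
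[x_0:x_1]\mapsto[x_0^3:x_1^3+x_0(x_0x_1'-x_1x_0')],
\]
is holomorphic on the whole $C^\infty$ loop space of $\bp^1$. To include such
maps, let $\cR_d^r$ be the set of polynomial maps
$P=P(X,X',\dots,X^{(r)}):(\bc^{n+1})^{r+1}\to\bc^{N+1}$ such that $P\ne0$
whenever $X\neq0$, and
\begin{equation}\label{dh}
P\big(ax,(ax)',\dots,(ax)^{(r)}\big)=a^dP(x,x',\dots,x^{(r)})
\end{equation}
for all smooth functions $a$ and $x$ with values in $\bc$ and $\bc^{n+1}$.
The order of $P$ is that of the highest derivative on which it depends.
Polynomials satisfying (\ref{dh}) are called differentially homogeneous. By
Etesse's proof of the Schmidt--Kolchin conjecture \cite{e}, the scalar ones
of degree $d$ form a space of dimension $(n+1)^d$. For a loop $x$ in
$\bc^{n+1}\setminus\{0\}$, let $[x]$ be its image in $L\bp^n$. The following
is our main result; the case $N=n$ gives all self-maps.

\begin{thm}\label{main}
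Let $N<2n$, $d\ge1$ and $r=\min(\kappa,d-1)$. The holomorphic maps
$f:L\bp^n\to L\bp^N$ with $m_f=d$ are precisely the maps
\begin{equation}\label{form}
f([x])(t)=\Big[P_t\big(x(\phi(t)),x'(\phi(t)),\dots,x^{(r)}(\phi(t))\big)\Big],
\end{equation}
where
\begin{enumerate}
\item[(i)] $\phi\in\tr$;
\item[(ii)] $P_t\in\cR_d^r$, and its coefficients, as functions of $t$, are
in $L\bc$;
\item[(iii)] if $k<\infty$, then $\phi$ is locally constant on the open set
of those $t$ for which $P_t$ has positive order.
\end{enumerate}
The map $f$ determines $\phi$, and it determines $P$ up to a factor in
$L\bc^*$.
\end{thm}

For $d=1$ and $N=n$ this is Zhang's theorem. The bound on $N$ is sharp:
multiplication of binary forms of degree $n$ is a map
$\bp^n\times\bp^n\to\bp^{2n}$, and $f(x)(t)=x(t)\cdot x(-t)$ is not of the
form (\ref{form}). Theorem \ref{allN} describes the maps for arbitrary $N$.
It is explicit for $C^\infty$ loops; for $k<\infty$ and $N\ge2n$ it retains a
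continuity condition that we have not made explicit.

\begin{cor}\label{order}
Let $d\ge2$. The largest order of $P_t$ that occurs for self-maps of $L\bp^n$
of degree $d$ is $\min(\kappa,d-1)$ if $n\ge2$, and $\min(\kappa,d-2)$ if
$n=1$.
\end{cor}

So loops of endomorphisms and reparametrizations account for all self-maps of
degree $d\geq1$ exactly when $d=1$, or $(n,d)=(1,2)$, or the class is
$W^{1,p}$.

Now let $M$ be a rationally connected projective manifold of positive
dimension. Call $M$ indecomposable if it is not a product of two manifolds of
positive dimension. A holomorphic self-map $f$ of $LM$ has degree one if
$E_t\circ f|_M$ has topological degree one. Let $J_rM\supset M$ be the
manifold of $r$-jets of holomorphic germs $(\bc,0)\to M$. For $r\le\kappa$ a
loop has a jet $j^r_tx\in J_rM$, given in coordinates by
$(x(t),\dots,x^{(r)}(t))$. A smooth map $\Gamma:S^1\times J_rM\to M$ that is
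holomorphic in the second variable defines a holomorphic self-map
\[
D_\Gamma(x)(t)=\Gamma(t,j_t^rx)
\]
of the $C^\infty$ loop space.

\begin{thm}\label{rc}
Let $M$ and $M_1,\dots,M_l$ be indecomposable rationally connected projective
manifolds.
\begin{enumerate}
\item[(a)] If $k<\infty$, then $\Aut(LM)=L\Aut(M)\rtimes\ds$.
\item[(b)] If $k=\infty$, then $\Aut(LM)$ consists precisely of the maps
$D_\Gamma\circ f_\phi$, where $\phi\in\ds$ and
$\Gamma(t,\cdot)|_M\in\Aut(M)$ for all $t$.
\item[(c)] Suppose $M$ is Fano and $TM$ is stable with respect to $-K_M$.
Then in every class the holomorphic self-maps of $LM$ of degree one are
precisely the maps $\gamma\circ f_\phi$, where $\gamma\in L\Aut(M)$ and
$\phi\in\tr$.
\item[(d)] Every automorphism of $L(M_1\times\dots\times M_l)$ is a
permutation of isomorphic factors followed by a product of automorphisms of
the $LM_i$.
\end{enumerate}
\end{thm}

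Part (a) fails for $k=\infty$. Indeed, let $\rho:M\to\bp^1$ be the Hirzebruch
surface obtained by compactifying the fibers of $T\bp^1$. The fiberwise
translation $x\mapsto x+(\rho\circ x)'$ is an automorphism that fixes the
constant loops and is not a reparametrization.

\begin{cor}\label{hom}
Let $M$ be a rational homogeneous manifold of Picard number one, other than a
projective space. Then every nonconstant holomorphic self-map of $LM$ equals
$\gamma\circ f_\phi$ for some $\gamma\in L\Aut(M)$ and $\phi\in\tr$.
\end{cor}

The proofs start from the fact that $E_t\circ f$ depends on finitely many
jets. For sections of $LPGL(2,\bc)$-invariant line bundles on $L\bp^1$, such
a statement and a bound on the order are due to Zhang
\cite[Propositions 4.2 and 4.3]{z03}. Our line bundles are not known in
advance to be invariant, but we adapt his comparison of polynomials in two
affine charts. The passage from $\bp^1$ to $M$ through families of rational
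curves follows an idea of Lempert and Szab\'o \cite[Section 4]{ls}. The
relation between differentially homogeneous polynomials and jets on $\bp^n$
is developed in \cite{e}.

Section 2 contains four auxiliary lemmas. In Section 3 we prove Theorem
\ref{main} and Corollary \ref{order}. Section 4 is devoted to Theorem
\ref{rc} and Corollary \ref{hom}.

\section{Preliminaries}

The topology of $L\bc$ is given by a submultiplicative norm that dominates
the supremum norm, or by an increasing sequence of such norms. The units of
$L\bc$ form $L\bc^*$. Let $\zeta\in L\bc$ be the inclusion $S^1\to\bc$.
Laurent polynomials in $\zeta$ are dense, so the functions
$1/(\lambda-\zeta)$, $|\lambda|\ne1$, span a dense subspace.

Complex vector bundles on $S^1$ are trivial. Hence $T_xLM$ is a free
$L\bc$-module of rank $\dim M$, and $x\mapsto[x]$ is surjective and has local
holomorphic sections. The group $H^2(L\bp^n,\mathbb Z)$ is generated by the
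pullback under $E_t$ of the hyperplane class (see
\cite[Sections 1 and 2]{z14}). So if $g:L\bp^n\to\bp^N$ has degree $d$ on
$\bp^n$, it has degree $d$ on every rational curve that $E_t$ maps
isomorphically onto a line. We call $d$ the degree of $g$.

\begin{lemma}\label{cauchy}
Let $\ell$ be a continuous linear functional on $L\bc$ and $w$ a polynomial.
If $w(\lambda)\ell(1/(\lambda-\zeta))$, $|\lambda|\neq1$, is the restriction
of a polynomial in $\lambda$, then $\ell$ vanishes on $w(\zeta)L\bc$.
\end{lemma}

\begin{proof}
The quotient $(w(\lambda)-w(\zeta))/(\lambda-\zeta)$ is a polynomial in
$\lambda$. Hence so is $\ell(w(\zeta)/(\lambda-\zeta))$. The latter tends to
$0$ as $\lambda\to\infty$, so it vanishes. Now use density.
\end{proof}

A rational curve in $\bp^N$ has a polynomial lift
$\bc\to\bc^{N+1}\setminus\{0\}$, which is unique up to a constant factor. The
next lemma controls its dependence on parameters.

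\begin{lemma}\label{interp}
Let $u:\bp^1\to\bp^N$ have degree $d$, and let $v,v_1,\dots,v_{2d}$ be nonzero
vectors representing $u(\infty),u(1),\dots,u(2d)$. Let
$q(\lambda)=v\lambda^d+\cdots$ be the zero-free polynomial lift of $u$ with
leading coefficient $v$. If $v,v_1,\dots,v_{2d}$ depend smoothly or
holomorphically on parameters, then so does $q$. If they are loops of our
class, then the coefficients of $q$ lie in $L\bc$ and depend continuously on
these loops.
\end{lemma}

\begin{proof}
The equations $q(j)\wedge v_j=0$ and the condition on the leading coefficient
form a linear system $Tq=b$, with $T$ and $b$ affine in $v,v_j$. If $Tq_0=0$,
then $q\wedge q_0$ has degree less than $2d$ and has $2d$ zeros, so it
vanishes. Thus $q_0$ is a polynomial multiple of $q$, and $q_0=0$ because
$\deg q_0<d$. So $T$ is injective. The first claim follows from Cramer's
rule, and the second from $q=(T^*T)^{-1}T^*b$.
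\end{proof}

\begin{lemma}\label{loss}
Let $k<\infty$ and $\phi\in\tr$.
\begin{enumerate}
\item[(a)] Let $T$ be a continuous linear operator on $L\bc$. Suppose that
$Ty=\sum_{j=0}^rc_j\cdot(y^{(j)}\circ\phi)$ for all smooth $y$, with some
functions $c_j$. Then $c_j\in L\bc$, and $\phi$ is locally constant on
$\bigcup_{j\ge1}\{c_j\ne0\}$.
\item[(b)] If $c\in L\bc$ and $\phi$ is locally constant on $\{c\neq0\}$, then
$y\mapsto c\cdot(y\circ\phi)$ is a bounded operator $C^0(S^1)\to L\bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\phi=\zeta\circ\phi\in L\bc^*$ and
$T\zeta^m=\phi^m\sum_jc_j(im)^j$. Taking $m=0,\dots,r$ shows that
$c_j\in L\bc$. Next,
\[
\phi^{-m}(T\zeta^m)^{(k)}=\Big(\frac d{d\theta}+m\frac{\phi'}{\phi}\Big)^k
\sum_jc_j(im)^j
\]
is a polynomial in $m$ with coefficients in $L^1$, and its $L^1$ norm is
$O(m^k)$. So its coefficients of degree greater than $k$ vanish. Let
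$Z_j=\{c_j\ne0,\ c_{j+1}=\dots=c_r=0\}$. Almost everywhere on $Z_j$ the
derivatives of $c_{j+1},\dots,c_r$ up to order $k$ vanish, and the
coefficient of $m^{k+j}$ is $i^jc_j(\phi'/\phi)^k$. Hence $\phi'=0$ almost
everywhere on $\bigcup_{j\geq1}Z_j$, which is the open set in question. As
$\phi$ is absolutely continuous, (a) follows.

(b) The function $u=y\circ\phi$ is continuous, and it is locally constant on
$\{c\ne0\}$. It suffices to prove $(cu)^{(j)}=c^{(j)}u$ for $j\le k$.

If $c\in C^1$, then $(cu)'=c'u$ everywhere; at a zero of $c$ this is seen
from the difference quotient. Zeros of $c$ are isolated in $\{c'\ne0\}$, so
$u$ is locally constant on this set too. Induction settles the $C^k$ case and
reduces the Sobolev case to $c\in W^{1,p}$. Then $cu=\sum_Iu_I\,c1_I$, where
$I$ runs over the components of $\{c\ne0\}$ and $u_I$ is the value of $u$ on
$I$. We have $(c1_I)'=c'1_I$, so the series converges in $W^{1,p}$. Its
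derivative is $c'u$, since $c'=0$ almost everywhere on $\{c=0\}$.
\end{proof}

Let $\pi:J_rM\to M$ be the projection. Rescaling the variable gives maps
$\eta\mapsto\lambda\cdot\eta$ of $J_rM$, $\lambda\in\bc$, which retract it to
$M$. The chain rule shows that $TJ_rM|_M=TM^{\oplus(r+1)}$.

A rational curve $u:\bp^1\to M$ is very free if $u^*TM$ is a sum of line
bundles of positive degree. Its small deformations with $u(0)$ fixed are very
free and cover a nonempty open set. A rationally connected projective
manifold is simply connected and has a very free curve through each point
(see \cite{c,kmm} and \cite[II.3 and IV.3]{k}).

\begin{lemma}\label{jets}
Let $M$ be a rationally connected projective manifold. Near any point of
$J_rM$ there is a holomorphic family of nonconstant maps $u_\eta:\bp^1\to M$
such that $u_\eta$ has $r$-jet $\eta$ at $0$.
\end{lemma}

\begin{proof}
Take a very free curve $u_0$ with $u_0(0)=z$, and put
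$u(\lambda)=u_0(\lambda^{r+1})$. Its $r$-jet at $0$ is the constant jet $z$,
and $H^1(u^*TM(-r-1))=0$. Hence $\mathrm{Hom}(\bp^1,M)$ is smooth at $u$, and
the jet map to $J_rM$ is a submersion there. A local section gives the family
near $z$. Rescaling gives it near any jet over $z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first study maps with values in $\bp^N$. We shall use
\cite[Lemma 3.1]{z03}: a continuous homogeneous polynomial of degree $d$ on
$L\bc$ with no zero in $L\bc^*$ is a constant multiple of
$E_{t_1}\cdots E_{t_d}$ for some $t_j\in S^1$.

\begin{lemma}\label{sphere}
Let $g:L\bp^1\to\bp^N$ be holomorphic of degree $d$. There is a monic
polynomial $w$ of degree $d$, with all roots on $S^1$, such that $dg_a$
vanishes on $w(\zeta)L\bc$ for every $a\in L\bc$.
\end{lemma}

\begin{proof}
Let $v$ represent $g(\infty)$. For $x\in L\bc$ let $q_x$ be the zero-free
polynomial lift of $\lambda\mapsto g(x+\lambda)$ with leading coefficient
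$v$. By Lemma \ref{interp}, $Q(x)=q_x(0)$ is holomorphic. It is a zero-free
lift of $g|_{L\bc}$, and $Q(x+\lambda)=q_x(\lambda)$.

Let $\ell$ be a linear form with $\ell(v)=1$. Near $\infty$ the map $g$ avoids
the hyperplane $\ell=0$. The Neumann series for $1/(x+\lambda)$ therefore
shows that the roots of the monic polynomial $\ell\circ q_x$ are
$O(1+\|x\|)$, for one of the norms of $L\bc$. Hence
$|\ell(Q(x))|\le C(1+\|x\|)^d$. Such forms span the dual of $\bc^{N+1}$, so
$Q$ is a polynomial of degree at most $d$. This settles the case $d=0$; let
$d\geq1$. Subscripts will denote homogeneous parts.

For $y\in L\bc^*$, the polynomial $\lambda\mapsto Q(\lambda y)$ is a
zero-free lift of a curve of degree $d$ whose value at infinity is
$g(\infty)$. Thus $Q_d(y)$ is a nonzero multiple of $v$. By the lemma quoted
above,
\[
Q_d(y)=\chi(y)v,\qquad\chi(y)=y(t_1)\cdots y(t_d).
\]

Fix $a\in L\bc$. The same construction gives a zero-free polynomial lift
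$\hat Q$ of $y\mapsto g(a+1/y)$, which we rescale so that $\hat Q(0)=v$. For
$y\in L\bc^*$ we have
\[
\hat Q(\lambda y)=\chi(y)\lambda^dQ\big(a+1/(\lambda y)\big),
\]
because both sides are zero-free polynomial lifts of one curve and equal $v$
at $\lambda=0$. The coefficients of $\lambda^{d-1}$ give
$\hat Q_{d-1}(y)=\chi(y)\,dQ_a(1/y)$. Substitute $y=\lambda-\zeta$ and apply
Lemma \ref{cauchy} with $w(\lambda)=\prod(\lambda-t_j)$.
\end{proof}

\begin{prop}\label{local}
Let $M$ be a rationally connected projective manifold and $g:LM\to\bp^N$ a
holomorphic map. There are a finite set $S\subset S^1$, an integer
$r\le\kappa$ and a holomorphic map $\bar g:(J_rM)^S\to\bp^N$ such that
$g(x)=\bar g((j^r_sx)_{s\in S})$. One can choose $r$ to depend only on $M$,
$\kappa$ and the homotopy class of $g|_M$.
\end{prop}

\begin{proof}
Let $n=\dim M$. By Lemma \ref{jets} there are a coordinate ball $U\subset M$
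and holomorphic maps $u_i:U\times\bp^1\to M$, $1\le i\le n$, with
$u_i(z,0)=z$ and $\partial_\lambda u_i(z,0)=\partial/\partial z_i$. For
$x\in LU$, the map $L\bp^1\ni y\mapsto g(u_i(x,y))$ has a degree $d_i$ that
depends only on $u_i$ and the homotopy class of $g|_M$. Put $D=\sum d_i$.

Consider the ideal of polynomials $w$ such that $dg_x$ vanishes on
$w(\zeta)T_xLM$. By Lemma \ref{sphere} with $a=0$, it has a monic generator
$w_x$ of degree at most $D$, with all roots on $S^1$. Choose $x_0\in LU$ for
which $e=\deg w_{x_0}$ is maximal. The linear maps $dg_x(\zeta^j\,\cdot)$,
$0\le j<e$, are independent at $x_0$, and hence near $x_0$. There $w_x$ has
degree $e$, and by Cramer's rule its coefficients $a_j$ are holomorphic in
$x$. Since the roots lie on $S^1$, we have $\bar a_j=a_{e-j}/a_0$. So the
$a_j$ are also antiholomorphic, and $w_x=w$ is constant near $x_0$. As $LM$
is connected, the identity $dg(w(\zeta)\xi)=0$ extends to all $\xi\in TLM$.

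Let $S$ be the set of roots of $w$. In a trivialization of $x^*TM$, the
distribution $dg_x$ is a combination of derivatives of order less than $D$ at
the points of $S$. By continuity these have order at most $\kappa$. With
$r=\min(\kappa,D)$, it follows that $g$ is constant along smooth paths of
loops whose $r$-jets on $S$ are fixed.

Two smooth loops with the same $r$-jets on $S$ are joined by such a path.
Indeed, first make them agree near $S$ by linear interpolation in charts, and
then use that $M$ is simply connected. So smooth loops define a map $\bar g$.
It is holomorphic, because the jet map has local holomorphic sections with
values in smooth loops. The formula for $g$ holds on $LM$ by density.
\end{proof}

\begin{prop}\label{forms}
Let $g:L\bp^n\to\bp^N$ be holomorphic of degree $d\geq1$, and let $S,r$ be any
data for which the factorization in Proposition \ref{local} holds. There are
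$t_1,\dots,t_d\in S$ and a homogeneous polynomial
$G:L\bc^{n+1}\to\bc^{N+1}$ of degree $d$ in the $r$-jets on $S$, such that
$G(x)\ne0$ and $g([x])=[G(x)]$ for zero-free $x$, and
\begin{equation}\label{char}
G(ax)=a(t_1)\cdots a(t_d)\,G(x),\qquad G(x+w(\zeta)y)=G(x)
\end{equation}
for all $a,x,y$, where $w(\lambda)=\prod(\lambda-t_j)$. At most $N/n$ of the
points $t_j$ are distinct.
\end{prop}

\begin{proof}
Let $B=(\bc[\eps]/(\eps^{r+1}))^S$ be the algebra of $r$-jets on $S$. Let
$\Omega\subset B^{n+1}$ be the set of jets whose values are all nonzero; its
complement has codimension $n+1\ge2$. The map $\bar g$ induces a map
$\Omega\to\bp^N$ that is invariant under the units of $B$, in particular
under scalars. By the theorems of Levi and Chow, it defines a rational map on
$\bp(B^{n+1})$. So it equals $[G]$, where the components of $G$ are coprime
forms of one degree. Locally on $\Omega$, $G$ is a holomorphic function times
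a zero-free lift. Since the zero set of $G$ has codimension at least two, $G$
has no zero in $\Omega$. Restriction to constant loops shows that $\deg G=d$.

For a unit $a$, the coprime forms $G(a\,\cdot)$ define the same map. Hence
$G(ax)=\chi(a)G(x)$, where $\chi$ is a form of degree $d$ on $B$ with
$\chi(1)=1$. Its zeros lie in the hyperplanes $a(s)=0$, $s\in S$. This gives
the first identity in (\ref{char}). Consequently
\[
w(\lambda)\,dG_x\big(y/(\lambda-\zeta)\big)=dG_{(\lambda-\zeta)x}(y)
\]
is a polynomial in $\lambda$, and Lemma \ref{cauchy} gives the second
identity.

Suppose there are $l$ distinct points among the $t_j$, and restrict $G$ to
loops that are constant near each of them. By (\ref{char}) we obtain $N+1$
sections of an ample line bundle on $(\bp^n)^l$ without common zero. Hence
$N\ge ln$.
\end{proof}

Next we let $t$ vary. Let $\cP_d$ be the space of polynomials in $\zeta$ of
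degree less than $d$. Suppose $w=\prod_{j=1}^d(\lambda-t_j)$ with
$t_j\in S^1$. For a smooth function $x$, let $\rho_wx\in\cP_d$ be its Hermite
interpolant, so that $x-\rho_wx\in w(\zeta)C^\infty(S^1)$. Call a homogeneous
polynomial map $R:\cP_d^{n+1}\to\bc^{N+1}$ of degree $d$ \emph{$w$-admissible}
if
\[
R(\rho_w(ax))=a(t_1)\cdots a(t_d)R(x),\qquad a\in\cP_d,\ x\in\cP_d^{n+1},
\]
and $R(x)\ne0$ whenever all $x(t_j)\neq0$.

\begin{thm}\label{allN}
Let $n,N,d\ge1$. The holomorphic maps $f:L\bp^n\to L\bp^N$ with $m_f=d$ are
precisely the maps $[x]\mapsto[F(x)]$, where $F:L\bc^{n+1}\to L\bc^{N+1}$ is
continuous and
\begin{equation}\label{gen}
F(x)(t)=R_t(\rho_{w_t}x)\qquad\text{for smooth }x.
\end{equation}
Here $w_t$ is monic of degree $d$ with roots on $S^1$, $R_t$ is
$w_t$-admissible, and the coefficients of both are in $L\bc$. Moreover:
\begin{enumerate}
\item[(a)] If $k=\infty$, every such family $(w_t,R_t)$ defines a continuous
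$F$.
\item[(b)] If each $E_t\circ f$ depends only on a jet at a single point
$\phi(t)$, then $\phi\in\tr$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f$ be given. Fix $e\in\bc^{n+1}\setminus\{0\}$ and a loop $v$ with
$[v]=f([e])$. Apply Proposition \ref{forms} to $E_t\circ f$ to obtain $G_t$
and $w_t$, normalized by $G_t(e)=v(t)$. Put $F(x)(t)=G_t(x)$.

Consider the nonempty open set of loops $x$ for which $x\wedge e$ has no
zero. For such $x$, the polynomial $\lambda\mapsto G_t(x+\lambda e)$ is the
zero-free lift of $\lambda\mapsto f([x+\lambda e])(t)$ with leading
coefficient $v(t)$. The loops $f([x+je])$, $1\le j\le2d$, have lifts that
locally depend continuously on $x$. By Lemma \ref{interp}, $F$ maps this open
set continuously to $L\bc^{N+1}$. The symmetric $d$-linear form of $F$ is
$1/d!$ times the $d$-th difference of $F$ at any chosen point. So this form is
$L\bc^{N+1}$-valued and continuous for small arguments, and hence for all
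arguments. Thus $F$ is a continuous polynomial map.

By (\ref{char}), formula (\ref{gen}) holds with $R_t=G_t|_{\cP_d^{n+1}}$. This
map is $w_t$-admissible and has coefficients in $L\bc$. Also $F(ae)=\chi(a)v$,
where $\chi(a)(t)$ is the product of the values of $a$ at the roots of $w_t$.
So $\chi:L\bc\to L\bc$ is a continuous polynomial map, and
$w_t(\lambda)=\chi(\lambda-\zeta)(t)$ has coefficients in $L\bc$. In the
situation of (b) we may take $S=\{\phi(t)\}$ in Proposition \ref{forms}. Then
$\chi(a)=(a\circ\phi)^d$, and the differential of $\chi$ at $1$ is $d$ times
the operator $a\mapsto a\circ\phi$. This proves (b).

Conversely, let $F$ be continuous and satisfy (\ref{gen}). By density it is a
polynomial map. On smooth loops $E_t\circ F$ is a polynomial in jets at the
roots of $w_t$. By continuity it involves only derivatives of order at most
$\kappa$, and it is given by the same polynomial on all loops. Admissibility
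now shows that $[x]\mapsto[F(x)]$ is well defined. It is holomorphic and has
degree $d$.

For (a), let $Z_t$ be the matrix of multiplication by $\zeta$ on
$\cP_d\simeq\bc[\zeta]/(w_t)$. Then $\rho_{w_t}\zeta^m=Z_t^m1$ for
$m\in\mathbb Z$. The eigenvalues of $Z_t$ have modulus one, so unitary
triangularization gives $\|Z_t^m\|\le C(1+|m|)^{d-1}$, uniformly in $t$. By
the Leibniz rule, each $t$-derivative of $Z_t^m$ also grows at most
polynomially in $m$. Expanding $x$ in a Fourier series, we see that
$t\mapsto\rho_{w_t}x$ is smooth and depends continuously on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be holomorphic with $m_f=d$, and let $F,G_t,w_t,R_t$ be as above.
Since $N<2n$, Proposition \ref{forms} gives $w_t=(\lambda-\phi(t))^d$ for
some point $\phi(t)$. By (\ref{char}), $G_t$ is a polynomial
$P_t\in\cR_d^r$ in the $r$-jet at $\phi(t)$. This gives (\ref{form}), and (i)
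follows from Theorem \ref{allN}(b). Taking the $(d-1)$-jet at $s$ is an
isomorphism $\cP_d\to\bc^d$ that depends smoothly on $s$. As $\phi$ and the
coefficients of $R_t$ lie in $L\bc$, we get (ii).

For smooth $x$, each entry of the operator $dF_x$ has the form considered in
Lemma \ref{loss}(a). Its coefficient $c_j(t)$ is a component of
$\partial P_t/\partial X_i^{(j)}$, evaluated at $j^r_{\phi(t)}x$. If
$P_{t_0}$ has positive order, we can choose $x$ and the entry so that
$c_j(t_0)\ne0$ for some $j\ge1$. This proves (iii).

Conversely, assume (i)--(iii). We claim that each monomial of $P_t$, with its
coefficient, defines a continuous polynomial map $L\bc^{n+1}\to L\bc$. For
$k=\infty$, and for monomials of order zero, this follows from (i) and (ii).
For the other monomials it follows from (iii) and Lemma \ref{loss}(b), since
$r\le\kappa$. By the definition of $\cR^r_d$, formula (\ref{form}) then
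defines a holomorphic map of degree $d$.

Finally, $E_t\circ f$ is nonconstant, so there is only one point whose jet
determines it. Thus $\phi(t)$ is unique. The components of $P_t$ are coprime,
so $P_t$ is unique up to a scalar, and by (ii) these scalars form an element
of $L\bc^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
For $j\ge1$, the expression $W_j=X_0^{j+1}(X_1/X_0)^{(j)}$ is a differentially
homogeneous polynomial of degree $j+1$ and order $j$. It vanishes when
$X_0=X_1=0$, as one sees from (\ref{dh}) with a function $a$ that has a
simple zero. Therefore the maps
\begin{align*}
&(X_0^d,\ X_1^d,\ X_2^d+X_0^{d-1-j}W_j,\ X_3^d,\dots,X_n^d),
&&n\ge2,\ j\le d-1,\\
&(X_0^d,\ X_1^d+X_0^{d-1-j}W_j),&&n=1,\ j\le d-2,
\end{align*}
lie in $\cR_d^j$ and have order $j$. With constant $\phi$ they define
self-maps whenever $j\le\kappa$. It remains to exclude order $d-1$ when
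$n=N=1$.

Suppose $P\in\cR_d^{d-1}$ has order $d-1$. View $P$ as a map $B^2\to\bc^2$,
where $B=\bc[\eps]/(\eps^d)$. For generic $x,y\in B^2$ we have
\[
x(0)\wedge y(0)\ne0,\qquad dP_x(\eps^{d-1}y)\ne0,\qquad
P(x)\wedge dP_x(y)\ne0.
\]
Choose coordinates on the target so that the second component of $P(x)$ is
zero and the first component of $dP_x(\eps^{d-1}y)$ is nonzero. Define
ternary forms of degree $d$ by $(H_0,H_1)(a,b,c)=P((b-a\eps)x+cy)$. Their only
common zero in $\bp^2$ is $o=[1:0:0]$. By (\ref{dh}),
\begin{equation}\label{pencil}
(H_0,H_1)=b^dP(x)+c\sum_{j=0}^{d-1}a^jb^{d-1-j}dP_x(\eps^jy)+O(c^2).
\end{equation}
Thus $dH_0\ne0$ at $o$. Every component of $C=\{H_0=0\}$ meets $\{H_1=0\}$,
and so passes through $o$. Hence $H_0$ is irreducible.

By B\'ezout's theorem, $H_1|_C$ vanishes to order $d^2$ at $o$. So does
$c^d|_C$, since the line $c=0$ meets $C$ only at $o$. For a suitable constant
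$\nu$, the form $H_1-\nu c^d$ vanishes to higher order, so it is a constant
multiple of $H_0$. Evaluation at $(0,1,0)$ shows that this constant is zero.
Thus $H_1=\nu c^d$. As $d\geq2$, the coefficient of $b^{d-1}c$ in
(\ref{pencil}) now gives $P(x)\wedge dP_x(y)=0$, a contradiction.
\end{proof}

\section{The group $\Aut(LM)$}

In this section $M\subset\bp^N$ is a rationally connected projective manifold
of dimension $n\geq1$.

\begin{lemma}\label{factor}
Let $X_1,\dots,X_l$ be rationally connected projective manifolds. Let
$g:\prod J_rX_i\to M$ be holomorphic, and let $h$ be its restriction to
$\prod X_i$.
\begin{enumerate}
\item[(a)] If $h$ is independent of the $i$-th factor, then so is $g$.
\item[(b)] If $M$ is indecomposable and $h$ has a holomorphic right inverse,
then $g$ depends on only one factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix the other variables. The resulting map $J_rX_i\to M$ is
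null-homotopic, so it is constant on rational curves. A very free curve in
$X_i$ is very free in $J_rX_i$. Its deformations show that the map is
constant on an open set, and hence everywhere.

(b) Since $H^1(X_i,\mathcal O)=0$, the bundle $h^*\mathcal O(1)$ is an exterior
product of line bundles $A_i$ on the $X_i$. These are globally generated. Let
$c_i:X_i\to Y_i$ be the map with connected fibers in the Stein factorization
of the morphism given by $A_i$. Then $h=h'\circ\prod c_i$, where
$h':\prod Y_i\to M$ is finite. A right inverse of $h$ gives one of $h'$. The
latter is a closed embedding of $M$ in an irreducible variety of dimension at
most $n$, so it is an isomorphism. Thus all but one of the $Y_i$ are points,
and (a) applies.
\end{proof}

\begin{prop}\label{single}
Let $f$ be a holomorphic self-map of $LM$, and put $\alpha_t=E_t\circ f|_M$.
\begin{enumerate}
\item[(a)] If $f$ is an automorphism, it has degree one. If $f$ has degree
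one, then $\alpha\in L\Aut(M)$.
\item[(b)] Suppose $M$ is indecomposable and $f$ has degree one. Then there
are $r\le\kappa$, $\phi\in\tr$ and holomorphic maps $g_t:J_rM\to M$ with
\begin{equation}\label{onepoint}
f(x)(t)=g_t(j^r_{\phi(t)}x).
\end{equation}
If $f$ is an automorphism, then $\phi\in\ds$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $c\in H^2(M,\mathbb R)$. All maps $E_s$ are homotopic. So by
Proposition \ref{local} and the K\"unneth formula, $f^*E_t^*c$ lies in the
image of $E_t^*$. Restriction to $M$ gives $f^*E_t^*c=E_t^*\alpha_t^*c$.
Suppose $f$ is an automorphism, and put $\beta_t=E_t\circ f^{-1}|_M$. Then
$\alpha_t^*\beta_t^*c=c$. Taking the top power of a K\"ahler class, we get
$\deg\alpha_t\deg\beta_t=1$.

If $\alpha_t$ has degree one, then $\alpha_t^*$ is injective on
$H^2(M,\mathbb R)$, and hence bijective. So $\alpha_t$ contracts no curve. It
is thus finite and birational, and therefore an automorphism. The map
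$t\mapsto\alpha_t$ is continuous in the compact-open topology, which is the
topology of the Lie group $\Aut(M)$. Choose points $z_1,\dots,z_m$ such that
no nonzero holomorphic vector field vanishes at all of them. Evaluation at
these points is an immersion $\Aut(M)\to M^m$, and it takes $\alpha$ to the
loop $(f(z_1),\dots,f(z_m))$. Hence $\alpha$ has the required regularity.

(b) Apply Proposition \ref{local} to $E_t\circ f$, with $r$ independent of
$t$. On the diagonal of $M^S$ the resulting map equals $\alpha_t$, so Lemma
\ref{factor}(b) gives (\ref{onepoint}). Take a nonconstant map $u:\bp^1\to M$.
Theorem \ref{allN}(b), applied to $y\mapsto f(u\circ y)$, shows that
$\phi\in\tr$.

Suppose $f$ is an automorphism, and let $\psi\in\tr$ correspond to $f^{-1}$.
Then $x(t)=f^{-1}(f(x))(t)$ depends only on the germ of $x$ at
$\phi(\psi(t))$. So $\phi\circ\psi=\mathrm{id}$, and likewise
$\psi\circ\phi=\mathrm{id}$.
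\end{proof}

The next two results concern $C^\infty$ loops and a map $D_\Gamma$ such that
\begin{equation}\label{unip}
\Gamma(t,\cdot)|_M=\mathrm{id}\qquad\text{for all }t.
\end{equation}
The differential of $D_\Gamma$ at a constant loop has the form
\begin{equation}\label{lin}
v\mapsto v+\sum_{j=1}^rB_j(t)v^{(j)},\qquad
B_j(t)\in H^0(M,\mathrm{End}\,TM).
\end{equation}
Let $\hat M\subset\bc^{N+1}\setminus\{0\}$ be the cone over $M$.

\begin{lemma}\label{lift}
Assume (\ref{unip}).
\begin{enumerate}
\item[(a)] There is a smooth isomorphism
$\Theta:\pi^*\mathcal O(-1)\to\Gamma^*\mathcal O(-1)$ over $S^1\times J_rM$
that is holomorphic in the jet and is the identity over $S^1\times M$.
\item[(b)] All $B_j(t)$ lie in a nilpotent associative subalgebra $\fr$ of
$H^0(M,\mathrm{End}\,TM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $(t,\eta)$, take $u=u_\eta$ as in Lemma \ref{jets}, of degree $d$.
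Apply Proposition \ref{forms}, with $S=\{t\}$, to
$y\mapsto\Gamma(t,j_t^r(u\circ y))$. Writing jets as truncated series in
$\eps$, put $q(\mu,\lambda)=G(1,\mu+\lambda\eps)$. Then $q(0,\cdot)$ is a
zero-free polynomial lift of $\lambda\mapsto\Gamma(t,\lambda\cdot\eta)$.
Define $\Theta(t,\eta)$ by $q(0,0)\mapsto q(0,1)$. Such a lift is unique up to
a constant, so $\Theta$ is independent of the choices and is the identity for
constant $\eta$.

For fixed $\lambda$, the polynomial $q(\cdot,\lambda)$ is a zero-free lift of
the curve $\mu\mapsto\Gamma(t,u(\mu+\lambda\eps))$. It has degree $d$, and its
leading coefficient $G(0,1)$ represents $u(\infty)$. Locally we can normalize
$G$ so that this vector is a holomorphic function of $\eta$ alone. Lemma
\ref{interp} then gives the regularity of $\Theta$.

(b) Let $\fr$ be the space of holomorphic endomorphisms $B$ of $TM$ that lift
to holomorphic bundle maps $\hat B:TM\to T\hat M/\bc^*$. It is a right ideal.
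The formula
\begin{equation}\label{F}
F(x)(t)=\Theta(t,j^r_t[x])\,x(t)
\end{equation}
defines a lift of $D_\Gamma$ to $L\hat M$. It fixes constant loops and
satisfies $F(ax)=aF(x)$. Since $F(x)(t)$ depends only on $x(t)$ and the jet of
$[x]$, its differential at a constant loop is
$\hat v\mapsto\hat v+\sum_{j\geq1}\hat B_j(t)v^{(j)}$. Here $v$ is the
projection of $\hat v$, and $\hat B_j(t)$ lifts $B_j(t)$. So $B_j(t)\in\fr$.

Let $B\in\fr$, and let $\omega$ be the Fubini--Study form. The invariant form
$\partial\log|Z|^2$ on $\hat M$, composed with $\hat B$, is a $(1,0)$-form
$\beta$ on $M$. Up to a nonzero constant, $\bar\partial\beta$ is the
$(1,1)$-form $(\xi_1,\bar\xi_2)\mapsto\omega(B\xi_1,\bar\xi_2)$. By Stokes'
theorem,
\[
0=\int_M\bar\partial\beta\wedge\omega^{n-1}=C\int_M(\mathrm{tr}\,B)\,\omega^n,
\qquad C\ne0.
\]
The trace is constant, so it is zero. The same holds for all powers of $B$,
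and hence $B$ is nilpotent. A finite dimensional associative algebra of
nilpotent elements is nilpotent.
\end{proof}

\begin{prop}\label{invert}
If (\ref{unip}) holds, then $D_\Gamma$ is an automorphism of $LM$.
\end{prop}

\begin{proof}
Let $F$ be as in (\ref{F}). Let $\cW$ be the space of operators
$\sigma:L\hat M\to L\bc$ of the form
$\sigma(x)(t)=\Sigma(t,j_t^s[x])\,x(t)$. Here $s$ is arbitrary, and $\Sigma$
is a smooth section of $\pi^*\mathcal O(1)$ on $S^1\times J_sM$ that is
holomorphic in the jet. The map $F^*\sigma=\sigma\circ F$ acts on $\cW$.

We first show that $F^*-1$ is nilpotent. Let $\cW_m$ consist of those
$\sigma$ for which $\Sigma$ vanishes to order at least $m$ along
$S^1\times M$. The term of order $m$ of such a section is a form of degree $m$
in $v',\dots,v^{(s)}\in TM$. Its coefficients are $t$-dependent holomorphic
sections of $(T^*M)^{\otimes m}(1)$. If $m$ exceeds the degree of a very free
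curve, these sections vanish on all its small deformations, and hence on $M$.
Therefore $\cW_m=0$ for large $m$.

The map $F^*$ preserves $\cW_m$. It acts on the term of order $m$ by
substituting the derivatives of (\ref{lin}), that is,
\[
v^{(i)}\mapsto v^{(i)}+\sum_{j\ge1}C_{ij}(t)v^{(j)},\qquad C_{ij}(t)\in\fr.
\]
So each application of $F^*-1$ inserts a factor from $\fr$ into at least one
of the $m$ arguments. If $\fr^e=0$, it follows that
$(F^*-1)^{me+1}\cW_m\subset\cW_{m+1}$. This proves nilpotence.

The components of the inclusion $\iota:L\hat M\to L\bc^{N+1}$ lie in $\cW$.
Hence
\[
F_\tau=\sum_{j\ge0}\binom\tau j(F^*-1)^j\iota
\]
is a polynomial in $\tau\in\bc$. It fixes constant loops, and for
$\tau=0,1,2,\dots$ it is the $\tau$-th iterate of $F$. Polynomial identities
that hold for these $\tau$ hold for all $\tau$. Thus $F_\tau(x)$ takes values
in $\hat M\cup\{0\}$, and $F_\tau\circ F=F_{\tau+1}$.

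Moreover, $F(F_\tau(x))(t)=F_{\tau+1}(x)(t)$ whenever $F_\tau(x)(t)\ne0$; the
left side makes sense because $F$ is a local operator. Indeed, both sides are
holomorphic functions of the jet of $x$, on a connected open set that
contains the constant jets. Their Taylor coefficients at a constant jet are
polynomials in $\tau$ that agree for $\tau=0,1,2,\dots$.

It remains to show that $H=F_{-1}$ never takes the value $0$, for then $H$
induces a holomorphic inverse of $D_\Gamma$. Suppose $H(x)(t_0)=0$. Put
$t=t_0e^{i\eps}$, and in local coordinates on $\hat M$ write
$H(x)(t)=K(\eps,x,\dots,x^{(s)})$. Consider the germs obtained by adding to
$x$ a polynomial in $\eps$ divisible by $\eps^{s+1}$. We claim that along one
of them $K$ is not flat at $\eps=0$.

Suppose otherwise. Differentiating in the direction of $\eps^l$ times the
$i$-th basis vector, we find that
\[
\sum_{j=0}^sl(l-1)\cdots(l-j+1)\,\eps^{l-j}\frac{\partial K}{\partial x_i^{(j)}}
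\]
is flat along all these germs, for each $l>s$. Dividing by $\eps^{l-s}$ and
varying $l$, we see that each $\partial K/\partial x_i^{(j)}$ is flat along
all these germs. By induction, the holomorphic function $K(0,\cdot)$ vanishes
to infinite order at the jet of $x$. Hence $E_{t_0}\circ H$ vanishes on the
connected manifold $J_s\hat M$. This is false at constant jets, and the claim
is proved.

We may thus assume that $H(x)=\eps^my$ near $t_0$, where $m\ge1$ and $y$ is a
smooth germ with values in $\hat M$. For small $\eps\ne0$ we get
$x=F(\eps^my)=\eps^mF(y)$. Letting $\eps\to0$ gives $x(t_0)=0$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rc}]
(a) Write an automorphism $f$ as in (\ref{onepoint}), with $\phi\in\ds$. In
trivializations of $x^*TM$ and $f(x)^*TM$, the entries of $df_x$ have the form
considered in Lemma \ref{loss}(a). As $\phi$ is injective, all their
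coefficients $c_j$ with $j\ge1$ vanish. So $g_t$ is constant on the fibers of
$\pi$, and $f=\alpha\circ f_\phi$. This factorization is unique, and
$f_\phi\circ\gamma=(\gamma\circ\phi)\circ f_\phi$ for $\gamma\in L\Aut(M)$.
This gives the semidirect product.

(b) Let $f$ be an automorphism. By Proposition \ref{single}, the map
$h=f\circ f_\phi^{-1}$ has the form $h(x)(t)=\Gamma(t,j_t^rx)$, where
$\Gamma(t,\cdot)$ is holomorphic and restricts to $\alpha_t$. Locally there is
a smooth family of loops $x_{t,\eta}$ with $j_t^rx_{t,\eta}=\eta$. So
$\Gamma(t,\eta)=h(x_{t,\eta})(t)$ is smooth.

Conversely, suppose each $\alpha_t=\Gamma(t,\cdot)|_M$ is an automorphism.
Then $\alpha\in L\Aut(M)$ by Proposition \ref{single}(a), and
$\alpha^{-1}\circ D_\Gamma$ is an automorphism by Proposition \ref{invert}.

(c) The maps $\gamma\circ f_\phi$ clearly have degree one. Let $f$ have degree
one. After replacing $f$ by $\alpha^{-1}\circ f$, we have (\ref{onepoint})
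with $g_t|_M=\mathrm{id}$. Fix $t$, and apply Lemma \ref{lift} to the constant
family $\Gamma=g_t$. A stable bundle has only scalar endomorphisms, so
$\fr=0$. Thus $g_t$ and $\pi$ agree to first order along $M$.

If $g_t\ne\pi$, their difference has a lowest term of some order $m\ge2$. This
term is a nonzero homomorphism $S^m(TM^{\oplus r})\to TM$, and it yields a
nonzero homomorphism $TM^{\otimes m}\to TM$. But $TM$ has slope $\mu>0$, while
$TM^{\otimes m}$ is semistable of slope $m\mu$ (see \cite[Theorem 3.1.4]{hl}).
So no such homomorphism exists. Hence $g_t=\pi$ and $f=f_\phi$.

(d) Let $f$ be an automorphism. By Proposition \ref{local}, the $i$-th
component of $E_t\circ f$ is a holomorphic map on a product of copies of
$J_rM_1,\dots,J_rM_l$. By Proposition \ref{single}(a) and Lemma
\ref{factor}(b), it depends on just one copy of some $J_rM_{j(i)}$. The index
$j(i)$ is determined by the homotopy class of $\alpha_t$, so it is independent
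of $t$. As $\alpha_t$ is an automorphism, $i\mapsto j(i)$ is a permutation and
$M_{j(i)}\simeq M_i$. Thus $f$ is a product of biholomorphic maps
$LM_{j(i)}\to LM_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
If one $\alpha_t$ is constant, then all are, since they are homotopic. In that
case $f$ is constant by Proposition \ref{local} and Lemma \ref{factor}(a).
Otherwise $f$ has degree one, because every nonconstant endomorphism of $M$ is
an automorphism \cite{ps}. The manifold $M$ is Fano and K\"ahler--Einstein.
Since $b_2(M)=1$, it is indecomposable and has irreducible holonomy. So $TM$
is stable (see \cite[Chapter V]{ko}), and Theorem \ref{rc}(c) applies.
\end{proof}

\end{document}
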